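# Explicit constants in loop programs: undecidability and a tier-based decidable fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial growth is decidable for the nondeterministic loop programs of Ben-Amram, Jones and Kristiansen, even when variables can be reset to zero. Whether it stays decidable with explicit constants has remained open. We show that it does not. The problem is $\Sigma^0_2$-complete with two nested loops, and it is undecidable even when constants occur only in increments. It follows that deterministic difference constraint programs have no complete bound analysis. We also show that a tier-based type system restores decidability, with arbitrary constants, sums and products.

## 1. Introduction

Growth-rate analysis asks whether the values computed by a program are polynomially bounded in its inputs. Ben-Amram, Jones and Kristiansen [BJK08] isolated a core language for which this question can be answered exactly, and in polynomial time. It has addition, multiplication, nondeterministic choice, and bounded loops that may stop early. With the reset $x:=0$, the problem becomes PSPACE-complete [BA10]. Later work covered flowcharts [BP16] and computed tight polynomial bounds [BH20, BH21].

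These results do not cover the instruction $x:=x+1$. Two problems have been left open.

1. Is polynomial growth decidable when the core language has explicit constants? Ben-Amram and Hamilton single out this extension among the open problems of [BH20].
2. Is there a complete algorithm for the bound analysis of deterministic difference constraint programs, whose transitions consist of constraints $x'\le y+a$? The question is asked by Sinn, Zuleger and Veith [SZV15, §II-C]. Termination of these programs is decidable [BA08].

**Our contribution.** We answer both questions negatively. A program is *feasible* if all the values that it computes are polynomially bounded. Its *depth* is the nesting depth of its loops.

**Theorem 1.1.** *Feasibility of loop programs with constants is $\Sigma^0_2$-complete. Hardness holds at depth 2, using only the assignments $x:=y$, $x:=0$ and $x:=y+1$. If $x:=0$ is removed from this list, the problem is still undecidable at depth 2.*

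The same holds for polynomial boundedness of a single output and of the running time. The picture is now as follows.

| Constants allowed | Polynomial growth |
|---|---|
| none | in PTIME [BJK08] |
| resets | PSPACE-complete [BA10] |
| increments | undecidable (Theorem 8.6) |
| resets and increments | $\Sigma^0_2$-complete (Theorem 8.4) |

Thus constants bring the core language back to the level of undecidability of polynomial time for Turing machines [Háj79]. No sound, effective proof system certifies all feasible programs, and none certifies all infeasible ones. Problem (2) is settled in Corollary 9.2.

Our $\Sigma^0_2$-hardness construction has a parallel in the characterization of type-2 polynomial time by Hainry, Kapron, Marion and Péchoux [HKMP22]. They leave the answers of an oracle unbounded. They truncate the data that is passed on, and use tiers to keep the truncation bound from growing inside a loop, which limits the number of revisions. Our unreliable simulation of a counter machine resembles such an oracle.

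Their typing discipline yields a decidable fragment. We call a program *safe* if data never flows to a higher tier and arithmetic inside a loop is confined to tiers below that of the guard (Definition 4.1).

**Theorem 1.2.** *Feasibility is decidable for safe programs, and for all programs of depth at most 1. An infeasible program in either class computes values of size $2^{\Omega(n)}$ on inputs bounded by $n$.*

In particular, the depth in Theorem 1.1 is optimal.

*Outline.* The language and its type system are defined in §3 and §4, and illustrated in §5. Theorem 1.2 is proved in §6 and §7. Theorem 1.1 is proved in §8, which does not depend on those two sections. Further consequences are drawn in §9.

## 2. Related work

**Loop programs.** The loops of Meyer and Ritchie [MR67] always perform the stated number of iterations. Ben-Amram and Kristiansen [BK12] proved that feasibility is undecidable for very small languages with such *definite* loops. Our loops may stop early, so our language keeps the monotonicity on which [BJK08, BA10] rely. Our decision procedure extends the analysis of [BA10], in which a context records which variables are zero. The path counting in §7 follows the classical analysis of polynomial ambiguity [WS91].

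**Tiers.** Tiering originates in ramified recurrence [Lei95]. Marion [Mar11] combined it with non-interference [VIS96] for imperative programs. The system of [HKMP22] uses many tiers to enforce the finite lookahead revision of [KS18]. In those systems, typing and termination imply a polynomial bound. Our safe programs may contain $y:=y\times y$, and typing serves to make the existence of a bound decidable.

**Undecidability.** We use two known constructions. The first replaces zero tests by resets and charges wrong guesses to a budget [DFS98, May03, Sch10]. Together with our Lemma 8.2, the undecidability of boundedness for reset nets would already give undecidability with resets and increments. That boundedness problem is only $\Sigma^0_1$, and the truncated iteration of §8.1 is what reaches $\Sigma^0_2$. The second is the reduction of Blondel and Tsitsiklis [BT00] from probabilistic automata to matrix products. In §8.3 we realize these products by increments.

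## 3. Loop programs with constants

### 3.1. Syntax and semantics

A program is a command over a finite set $\mathcal V$ of $m$ variables:

$$
\begin{aligned}
e &::= y \mid 0 \mid y+1 \mid y+z \mid y\times z\\
c &::= \mathtt{skip}\mid x:=e \mid c_1;c_2 \mid \mathtt{choose}\ \{c_1\}\ \mathtt{or}\ \{c_2\}\mid \mathtt{loop}\ z\ \{c\}.
\end{aligned}
$$

The *guard* $z$ of a loop is not assigned in its body. Without $y+1$, this is the language of [BA10]. Arbitrary constants and nested expressions can be written using auxiliary variables.

A *store* is a map $\mu:\mathcal V\to\mathbb N$. Stores are ordered pointwise, and $\mathbf n$ is the store with constant value $n$. A *trace* $\tau$ is a finite sequence of assignments, and $\mu\tau$ is the result of executing it on $\mu$. The *runs* of a command from $\mu$ are the following traces:

- the empty trace for $\mathtt{skip}$, and the assignment itself for $x:=e$;
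- for $c_1;c_2$, a run $\tau_1$ of $c_1$ from $\mu$, followed by a run of $c_2$ from $\mu\tau_1$;
- for a choice, a run of either branch;
- for $\mathtt{loop}\ z\ \{b\}$, a run of $b^k=b;\dots;b$, for any $0\le k\le\mu(z)$.

A run comes with its decomposition into executions of subcommands. From any store, a command has at least one run and only finitely many. The semantics is *monotone*: if $\mu\le\nu$, then a run $\tau$ from $\mu$ is also a run from $\nu$, and $\mu\tau\le\nu\tau$.

**Definition 3.1.** Let $g_c(n)$ be the largest value held by a variable at any time in a run of $c$ from $\mathbf n$. The program $c$ is *feasible* if $g_c$ is bounded by a polynomial.

By monotonicity, $g_c(n)$ also bounds the runs from all stores below $\mathbf n$.

### 3.2. Neutral and arithmetic expressions

The expressions $y$ and $0$ are *neutral*. The expressions $y+1$, $y+z$ and $y\times z$ are *arithmetic*.

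## 4. Type system

### 4.1. Tiers and typing judgments

An environment $\Gamma:\mathcal V\to\mathbb N$ gives each variable a *tier*. Let $\Gamma(e)$ be the least tier of a variable of $e$, with $\Gamma(0)=\infty$. In a judgment $\Gamma\vdash_t c$, the index $t\in\mathbb N\cup\{\infty\}$ is the least tier of an enclosing guard. The rules, adapted from [HKMP22], are:

$$
\frac{e\text{ neutral}\quad \Gamma(x)\le\Gamma(e)\quad\Gamma(x)\le t}{\Gamma\vdash_t x:=e}
\qquad
\frac{e\text{ arithmetic}\quad \Gamma(x)\le\Gamma(e)\quad\Gamma(x)< t}{\Gamma\vdash_t x:=e}
$$

$$
\frac{\Gamma\vdash_{\min(t,\Gamma(z))} b}{\Gamma\vdash_t \mathtt{loop}\ z\ \{b\}}
$$

The command $\mathtt{skip}$ is always typable. A sequence or a choice is typable at $t$ when both its parts are.

### 4.2. Safe programs

**Definition 4.1.** A program $c$ is *safe* if $\Gamma\vdash_\infty c$ for some $\Gamma$.

Subcommands of a safe program are safe. Two properties follow by induction on the length of a trace made of its assignments.

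- **Non-interference.** After the trace, the variables of tier at least $t$ depend only on the initial values of variables of tier at least $t$.
- **Stratification.** Suppose that the assignments come from the body of a loop with guard $z$. Then the final value of each variable of tier at least $\Gamma(z)$, as a formal expression in the initial values, is $0$ or a single variable.

### 4.3. Some intuitions

With constants, a loop may have a small positive bound, and the exact value of that bound matters. In a safe program, each tier has a threshold above which a guard permits every finite-state behaviour of its body. These thresholds can be chosen from the lowest tier upwards. In an unsafe program, an increment can feed the guard of its own loop, so the choice would be circular.

## 5. Examples

**Example 5.1 (Counting).** The following program is safe with $\Gamma(x)=2$, $\Gamma(i)=1$ and $\Gamma(s)=0$. Its growth is cubic.

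```
i := 0; s := 0; loop x { i := i+1; loop i { s := s+i } }
```

**Example 5.2 (The value of a constant matters).** The following program is safe and feasible.

```
z := 0; z := z+1; loop x { y := y×z }
```

With a second increment of $z$ before the loop, it is still safe, but it is exponential.

**Example 5.3 (Predecessor and halving).** Consider the classical programs

```
u := 0; v := 0; loop x { u := v; v := v+1 };         x := u
u := 0; v := 0; loop x { w := u; u := v; v := w+1 }; x := u
```

After $j$ iterations, the first has $u=\max(j-1,0)$, and the second has $(u,v)=(\lfloor j/2\rfloor,\lceil j/2\rceil)$. Neither is safe, since both require $\Gamma(x)\le\Gamma(u)\le\Gamma(v)<\Gamma(x)$.

## 6. Properties of safe programs

In this section all commands are safe for a fixed $\Gamma$. We show that small values can be tracked exactly (Lemma 6.1), and that a guard is either bounded or at least linear in the input (Corollary 6.3).

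### 6.1. Notation

Let $p^{\mu,\tau}_{x,y}\in\mathbb N[X]$ be the value of $y$ after executing the trace $\tau$ on $\mu$, with the initial value of $x$ replaced by $X$. Such a polynomial has one of four *kinds*.

| Kind | Form | Value at $v\ge2$ | Derivative at $v\ge 2$ |
|---|---|---|---|
| constant | $a$ | $a$ | $0$ |
| copy | $X$ | $v$ | $1$ |
| shift | $X+a$, with $a\ge1$ | $\ge v+1$ | $1$ |
| steep | any other | $\ge 2v$ | $\ge2$ |

Associate three numbers to a polynomial: its constant coefficient, its linear coefficient, and the sum of its other coefficients. Identify two polynomials if these numbers agree after truncation at 2. This is a semiring congruence, obtained by imposing $X^2=X^3$ and $2=3$. It preserves kinds, and its quotient $S$ has 27 elements.

Two traces are *similar* if they induce the same map on $S^{\mathcal V}$. Similarity is compatible with concatenation and has at most $\kappa=27^{m27^m}$ classes. By construction:

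$$
\text{if }\tau,\tau'\text{ are similar and }\min(\mu,2)=\min(\mu',2),\text{ then }p^{\mu,\tau}_{x,y}\text{ and }p^{\mu',\tau'}_{x,y}\text{ have the same kind.}\tag{1}
$$

### 6.2. Capping

Choose integers $K_0\le K_1\le\cdots$, one for each tier, such that

$$K_t\ \ge\ \kappa\, m\,(m+1)^m\prod_{\Gamma(x)<t}(K_{\Gamma(x)}+1).$$

They can be computed one after the other, with $K_0$ as large as desired. The *cap* of $\mu$ is the store $[\mu](x)=\min(\mu(x),K_{\Gamma(x)})$. A store is *capped* if it equals its cap.

Truncation is compatible with sums and products, and the operands of an assignment have thresholds at least that of its target. Hence

$$[\mu\tau]=[[\mu]\tau].\tag{2}$$

By stratification, a variable of tier at least $\Gamma(z)$ takes at most $m+1$ values during one execution of a loop with guard $z$. Therefore:

$$\text{the stores met in that execution have at most }K_{\Gamma(z)}/(\kappa m)\text{ distinct caps.}\tag{3}$$

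**Lemma 6.1 (Capping).** *For every run $\tau$ of $c$ from $\mu$, there is a similar run $\tau^*$ of $c$ from $[\mu]$ such that $[[\mu]\tau^*]=[\mu\tau]$.*

*Proof.* Such a $\tau^*$ is a run from every $\nu\ge[\mu]$, and it ends above $[\mu\tau]$. If $[\nu]=[\mu]$, it ends with cap $[\mu\tau]$, by (2). Starred runs can therefore be concatenated whenever their caps match.

We argue by induction on $c$. Assignments are covered by (2), and sequences by the preceding remark. Choices and $\mathtt{skip}$ are immediate.

Let $\tau=\tau_1\cdots\tau_k$ be a run of $\mathtt{loop}\ z\ \{b\}$, with intermediate stores $\mu_0,\dots,\mu_k$. Label position $i$ by $[\mu_i]$ and the similarity class of $\tau_1\cdots\tau_i$. By (3), there are at most $K_{\Gamma(z)}$ labels. Delete cycles from this walk through the labels. At most $\min(k,K_{\Gamma(z)})\le[\mu](z)$ iterations remain. Their starred versions form a run of the loop from $[\mu]$, with the same final cap and similarity class as $\tau$. ∎

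For a loop $\ell=\mathtt{loop}\ z\ \{b\}$, let $G_\ell$ be the following finite, computable graph. Its vertices are the capped stores. For each run $\tau$ of $b$ from $\sigma$, it has an edge from $\sigma$ to $[\sigma\tau]$ labelled $\tau$. A path of length $r$ from $\sigma$ to $\sigma'$ spells a run of $b^r$ from any store above $\sigma$, and this run ends above $\sigma'$.

### 6.3. Large values

For capped stores $\sigma,\sigma'$, write $(\sigma,x)\leadsto_c(\sigma',y)$ if there is an integer $C\ge1$ with the following property. For all $M\ge1$ and all $\nu\ge\sigma$ with $\nu(x)\ge CM$, some run of $c$ from $\nu$ ends in a store $\nu'\ge\sigma'$ with $\nu'(y)\ge M$. These relations compose along sequences of commands.

In a run $\tau$ of $c$ from $\mu$, call $x$ a *source* of $y$ if

- (a) $p^{\mu,\tau}_{x,y}$ is not constant, or
- (b) $\Gamma(x)>\Gamma(y)$ and $([\mu],x)\leadsto_c([\mu\tau],y)$.

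The relation $([\mu],x)\leadsto_c([\mu\tau],y)$ also holds in case (a), as witnessed by $\tau^*$ and (1). In both cases $\Gamma(x)\ge\Gamma(y)$.

Sources compose. If the tier drops, this follows from the composition of $\leadsto$. Otherwise both steps are of type (a), and by monotonicity the final value tends to infinity with the initial value of $x$.

**Lemma 6.2.** *From $c$ and $\theta\ge2$ one can compute $H_c(\theta)\ge\theta$ such that, whenever a run of $c$ from $\mu$ ends with $y\ge H_c(\theta)$, the variable $y$ has a source $x$ with $\mu(x)\ge\theta$.*

*Proof.* We use induction on $c$. For an assignment or $\mathtt{skip}$, take $\theta^2$. If $y$ is not assigned, it is its own source. Otherwise some operand is at least $\theta$, and no factor is zero, so this operand is a source. For a choice, take the maximum. For a sequence, take $H_{c_2}(H_{c_1}(\theta))$.

Let $c=\mathtt{loop}\ z\ \{b\}$. Put $K=K_{\Gamma(z)}$ and $R=\max(\theta,K)$. Define $\theta_0=\theta$ and $\theta_{j+1}=H_b(\theta_j)$, and set $H_c(\theta)=\theta_R$.

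Consider a run $\tau_1\cdots\tau_k$ with stores $\mu=\mu_0,\dots,\mu_k$ and $\mu_k(y)\ge\theta_R$. Starting from $x_k=y$, choose variables backwards.

- If $p^{\mu_{i-1},\tau_i}_{x,x_i}$ is a copy for some $x$, let $x_{i-1}=x$. Then $\mu_{i-1}(x_{i-1})=\mu_i(x_i)$.
- Otherwise call iteration $i$ *active*, and let $x_{i-1}$ be a source given by the induction hypothesis.

After $j$ active iterations, the chosen variable has value at least $\theta_{R-j}$. Stop at position $0$ or after $R$ active iterations, whichever comes first. Write $v_i=([\mu_i],x_i)$, so that $v_{i-1}\leadsto_b v_i$. By (3), there are at most $K$ distinct $v_i$.

*Case 1: position $0$ is reached.* Then $\mu(x_0)\ge\theta$. Deleting cycles leaves a chain from $v_0$ to $v_k$ with at most $\min(k,K)\le[\mu](z)$ links, so $v_0\leadsto_c v_k$. If $\Gamma(x_0)=\Gamma(y)$, all the original links are of type (a), and so is their composite. Thus $x_0$ is a source of $y$.

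*Case 2: there are $R$ active iterations.* Then $\mu(z)\ge R\ge\theta$. We show that $z$ is a source of type (b). By stratification, an active iteration $i$ has $\Gamma(x_i)<\Gamma(z)$. Hence $\Gamma(y)<\Gamma(z)$.

Consider the position where we stopped and the end positions of the $R$ active iterations. Two of these, $i<j$, satisfy $v_i=v_j=(\sigma,x)$, where $\sigma(x)\ge2$. The variables $x_i,\dots,x_j$ have the same tier, so all links between them are of type (a). The last link is active, so it is not a copy. By (1) and monotonicity, the trace $\tau^*_{i+1}\cdots\tau^*_j$ takes any store above $\sigma$ to a store above $\sigma$, and increases $x$ by at least 1.

Let $C$ witness $v_j\leadsto_{b^{k-j}}v_k$. From any $\nu\ge[\mu]$, execute $\tau_1^*\cdots\tau_i^*$, repeat the above cycle $CM$ times, and continue with $k-j$ further iterations. These can be chosen to end above $[\mu_k]$ with $y\ge M$. In total there are at most $2kCM$ iterations, which is permitted when $\nu(z)\ge2kCM$. Hence $([\mu],z)\leadsto_c v_k$. ∎

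Let $\ell$ be an occurrence of a loop with guard $z$ in $c$, and let $\sigma$ be a store. Define $a_{\ell,\sigma}(n)$ as the largest value of $z$ when $\ell$ is entered with a store above $\sigma$, over all runs of $c$ from $\mathbf n$. It is $0$ if there is no such entry. This function is computable and nondecreasing.

**Corollary 6.3.** *The function $a_{\ell,\sigma}$ is either bounded or $\Omega(n)$, and one can decide which.*

*Proof.* For each $x$, add a variable $\hat x$ of tier 0, which is reset at the start. Just before $\ell$, insert a choice between doing nothing and executing $\hat x:=x$ for all $x$. The resulting program $c'$ is safe. Moreover, $a_{\ell,\sigma}(n)$ is the largest final value of $\hat z$ among its runs from $\mathbf n$ that end with $\hat x\ge\sigma(x)$ for all $x$.

Choose thresholds for $c'$ with $K_0\ge\max\sigma$, so that capping preserves these final conditions. Let $H=H_{c'}(2)$. If $a_{\ell,\sigma}(n)\ge H$ for some $n$, Lemma 6.2 gives a $C$ such that $a_{\ell,\sigma}(CM)\ge M$ for all large $M$. Otherwise the function is bounded by $H$.

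To decide which case holds, choose new thresholds with $K_0\ge\max(H,\max\sigma)$. By Lemma 6.1 and monotonicity, the function reaches $H$ if and only if it does so at the largest of these thresholds. ∎

## 7. Soundness and completeness

Let $c$ be safe, let $\ell$ be a loop occurrence in $c$, and let $\sigma$ be a capped store. Call $(\ell,\sigma)$ *critical* if $G_\ell$ has a vertex $\sigma'$ reachable from $\sigma$, and a closed path at $\sigma'$ with trace $\rho$, such that $p^{\sigma',\rho}_{x,x}$ is steep for some $x$ with $\sigma'(x)\ge2$.

By (1), criticality is a reachability question in the product of $G_\ell$ with the finite monoid of maps on $S^{\mathcal V}$. Together with Corollary 6.3, this makes the following test decidable.

> **Test.** For every critical pair $(\ell,\sigma)$, the function $a_{\ell,\sigma}$ is bounded.

### 7.1. Soundness

**Theorem 7.1 (Soundness).** *A safe program that passes the test is feasible.*

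*Proof.* Let $B$ bound $a_{\ell,\sigma}$ for all critical pairs. We show, by downward induction on $t$, that the variables of tier $t$ are polynomially bounded. Let $V=V(n)\ge n+m+2$ be an integer polynomial that bounds the higher tiers in all runs from $\mathbf n$.

Call $x$ *live* in $\mu$ if $\Gamma(x)=t$ and $\mu(x)\ge2$. Let $\tau$ be a segment of a run, starting in store $\mu$. For $y$ of tier $t$, let $F_{\tau,y}$ be the final value of $y$ as a polynomial in the live variables of $\mu$, all other variables being fixed to their values in $\mu$.

A nonconstant polynomial over $\mathbb N$ is at least 2 when all its arguments are. So $F_{\tau,y}$ is constant if $y$ is not live in $\mu\tau$. With non-interference, this shows that $F_{\tau\tau'}$ is the composite of $F_\tau$ and $F_{\tau'}$.

Say that $\tau$ has *exponent* $D\ge1$ if $F_{\tau,y}(V,\dots,V)\le V^D$ for all $y$ of tier $t$. In that case $F_{\tau,y}(V^a,\dots,V^a)\le V^{aD}$ for every integer $a\ge1$. Exponents therefore multiply under concatenation.

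We show that each subcommand $b$ has a constant $D_b$, independent of $n$, which is an exponent for every prefix of every execution of $b$ within a run of $c$ from $\mathbf n$. Taking $b=c$ will bound tier $t$ by $V^{D_c}$.

Assignments have exponent 2. Sequences, choices and $\mathtt{skip}$ are immediate. For $\ell=\mathtt{loop}\ z\ \{b\}$, it suffices to treat an initial sequence of complete iterations $\tau_1\cdots\tau_k$, with stores $\mu_0,\dots,\mu_k$. If $\Gamma(z)\le t$, stratification gives exponent 1. If $(\ell,[\mu_0])$ is critical, then $k\le B$ and $D_b^B$ is an exponent. In the remaining case, $k\le V$ and the pair is not critical.

Form a graph with nodes $(i,x)$, where $x$ is live in $\mu_i$. Draw an arc from $(i-1,x)$ to $(i,y)$ if $x$ occurs in $F_{\tau_i,y}$. Its *multiplicity* is $\partial F_{\tau_i,y}/\partial x$ evaluated at $\mu_{i-1}$. Give $(i,x)$ the *colour* $([\mu_i],x)$. The arcs induce a graph on colours. An arc is *internal* if its two colours lie in the same strongly connected component of that graph.

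*Claim: between any two nodes there is at most one path of internal arcs, counted with multiplicity.*

Suppose there are two, from $(i,x)$ to $(j,y)$. Some sequence of arcs, taken from iterations $i_1,\dots,i_r$, leads from the colour of $(j,y)$ back to the colour of $(i,x)$. Then

$$\rho=\tau^*_{i+1}\cdots\tau^*_j\ \tau^*_{i_1}\cdots\tau^*_{i_r}$$

labels a closed path of $G_\ell$ at $[\mu_i]$, which is reachable from $[\mu_0]$.

When $\rho$ is executed from $[\mu_i]$, each factor $\tau_h^*$ starts with cap $[\mu_{h-1}]$. By (1) and the table of kinds, the partial derivative corresponding to each arc is unchanged up to truncation at 2. All partial derivatives are nonnegative. The chain rule therefore shows that $p^{[\mu_i],\rho}_{x,x}$ has derivative at least 2 at $[\mu_i](x)$. This polynomial is steep, so the pair is critical. This contradiction proves the claim.

In particular, internal arcs have multiplicity 1. Live variables are at least 2, so a variable with partial derivative 1 occurs only as a linear monomial with coefficient 1. For each node $(i,y)$ with $i\ge1$, we obtain

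$$F_{\tau_i,y}=\sum_{(i-1,x)\to(i,y)\text{ internal}}x\ +\ R_{i,y},$$

where $R_{i,y}$ has natural coefficients and involves only variables from strictly earlier components.

Let $u(i,y)=F_{\tau_1\cdots\tau_i,y}(V,\dots,V)$, so that $u(0,y)=V$. Process the components in topological order. Suppose that $u\le V^a$ on the earlier components, with $a\ge1$. Each remainder $R_{i,y}$ in the current component then contributes at most $V^{aD_b}$.

Unfold the displayed recurrence. By the claim, each remainder and each initial value is counted at most once. On the current component this gives

$$u\ \le\ m(k+1)V^{aD_b}\ \le\ V^{aD_b+3}.$$

By (3), there are at most $K_{\Gamma(z)}$ components. The resulting exponent is thus independent of $n$. ∎

### 7.2. Completeness

**Theorem 7.2 (Completeness).** *If a safe program $c$ fails the test, then $g_c(n)\ge2^{\Omega(n)}$.*

*Proof.* Take a critical pair with $a_{\ell,\sigma}$ unbounded, and let $\sigma',\rho,x$ witness criticality. By Corollary 6.3, some run from $\mathbf n$ enters $\ell$ above $\sigma$ with a guard of size $\Omega(n)$. From this entry, follow a fixed path to $\sigma'$ and repeat $\rho$ a number $\Omega(n)$ of times. Each repetition ends above $\sigma'$ and at least doubles $x$. The resulting prefix can be completed to a run of $c$. ∎

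*Proof of Theorem 1.2.* Theorems 7.1 and 7.2 cover safe programs. Let $c$ have depth at most 1 and contain $r$ loops. Make copies $\mathcal V^0,\dots,\mathcal V^r$ of its variables, and give $\mathcal V^i$ the tier $r-i$. We translate a subcommand with $j$ loops so that, when started on $\mathcal V^i$, it leaves its result in $\mathcal V^{i+j}$.

- An assignment acts on the current copy.
- A loop with guard $z$ first copies $\mathcal V^i$ into $\mathcal V^{i+1}$. It then runs its body on $\mathcal V^{i+1}$, under the guard $z^i$.
- A sequence is translated in order.
- Each branch of a choice starts on $\mathcal V^i$ and finally copies its result into $\mathcal V^{i+j}$.

The translated program is safe and has the same growth function as $c$. ∎

## 8. Undecidability

### 8.1. Truncated iteration with bounded revision

We use deterministic counter machines that start in state 0 with empty counters and never halt. Besides increments and conditional decrements, they have an instruction *tick*, which only changes the state. Let $\mathrm{ticks}(M)\in\mathbb N\cup\{\infty\}$ be the number of ticks in the run of $M$.

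The set of indices $e$ for which the recursively enumerable set $W_e$ is finite is $\Sigma^0_2$-complete [Soa87]. A counter machine can enumerate $W_e$ without repetition [Min67] and tick once for each element. Hence finiteness of $\mathrm{ticks}(M)$ is $\Sigma^0_2$-hard.

We associate a system of *rules* to $M$. Its variables are the counters of $M$, a flag $q_i$ for each state, a limit $\mathit{lim}$, a budget $\mathit{bud}$, a number of permits $\mathit{pass}$, and two score variables $s,s'$. A rule is a sequence of actions of the forms $x:=0$, $x:=y$, $\mathrm{inc}\ x$ and $\mathrm{dec}\ x$. It can be applied only if none of its decrements meets the value 0.

| Origin | Rule |
|---|---|
| $i$: increment $a$, go to $j$ | dec $q_i$; dec $\mathit{bud}$; inc $a$; inc $q_j$ |
| $i$: if $a>0$, decrement $a$, go to $j$ | dec $q_i$; dec $a$; inc $\mathit{bud}$; inc $q_j$ |
| $i$: if $a=0$, go to $j$ | dec $q_i$; $a:=0$; inc $q_j$ |
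| $i$: tick, go to $j$ | dec $q_i$; $\mathit{pass}:=\mathit{lim}$; inc $q_j$ |
| Carry | dec $\mathit{pass}$; dec $s$; inc $s'$ |
| Return, for each counter $a$ | reset all flags; dec $a$; inc $\mathit{bud}$ |
| Restart | reset all flags, all counters and $\mathit{pass}$; $s:=s'$; inc $s$; $s':=0$; inc $q_0$ |

The configuration $I_L$ has $\mathit{lim}=\mathit{bud}=L$, $q_0=1$, and all other variables 0. A *round* ends at each Restart. A *revision* is an application of a zero-branch rule to a nonzero counter.

The simulation acts as an oracle whose answer is a number of ticks, and revisions may make this answer arbitrarily large. But a round changes the score to at most $\min(s,\ L\cdot\text{answer})+1$. Moreover, nothing flows from the score back to the limit or the budget.

**Lemma 8.1 (Bounded revision).**

1. *If $\mathrm{ticks}(M)=k<\infty$, then $s\le(k+1)L+1$ in every configuration reachable from $I_L$.*
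2. *If $\mathrm{ticks}(M)\ge k$, then for all large $L$, a configuration with $s=kL$ is reachable from $I_L$ in $O(L^2)$ rule applications. The constants depend on $M$ and $k$.*

*Proof.* (1) No rule increases the sum of $\mathit{bud}$ and the counters, and a revision decreases it. So there are at most $L$ revisions in all.

Each round starts with $\mathit{pass}=s'=0$ and with the initial configuration of $M$. The sum $s+s'$ is constant until Restart. Hence any round increases the starting value of $s$ by at most 1.

Consider a round without revision. Its machine rules follow a prefix of the true run of $M$, and none of them applies after a Return. The round contains at most $k$ ticks, and so at most $kL$ applications of Carry. The next round starts with $s\le kL+1$.

By induction, a round preceded by $j$ revisions starts with $s\le kL+1+j$. Finally, $s$ does not increase before the next Restart.

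(2) Suppose that $M$ performs $k$ ticks in its first $T$ steps, and let $L\ge T$. Consider a round starting with $\mathit{bud}=L$ and $s\le kL$. Simulate these $T$ steps correctly, which the budget allows. After each tick, apply Carry as long as possible. This moves all of $s$ to $s'$. Then empty the counters using Return, and apply Restart.

This round uses at most $2T+kL+1$ rules, restores the budget, and increases $s$ by 1. Perform $kL$ such rounds. ∎

### 8.2. $\Sigma^0_2$-completeness

Every action other than a decrement is already an assignment. Following Example 5.3, we translate $\mathrm{dec}\ x$ as

```
u := 0; v := 0; w := 0;
loop x { u := v; v := v+1; w := ok };
x := u; ok := w
```

Let `Step` be the nondeterministic choice among the translated rules. It has depth 1.

**Lemma 8.2.** *Start from a configuration of the rule system, with $\mathit{ok}=1$.*

1. *Every applicable sequence of $j$ rules is reproduced by a run of $\mathtt{Step}^j$ that ends with $\mathit{ok}=1$.*
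2. *If a run of $\mathtt{Step}^j$ ends with $\mathit{ok}\neq0$, then its sequence of rules is applicable, and it leads to a configuration at least as large as the result of the run.*
3. *During any run of $\mathtt{Step}$, the largest value in the store increases by at most 2.*

*Proof.* Suppose that the loop translating $\mathrm{dec}\ x$ makes $i\le x$ iterations. If $i=0$, then $x$ and $\mathit{ok}$ become 0. If $i\ge1$, then $x$ becomes $i-1$ and $\mathit{ok}$ is unchanged. Taking $i=x$ gives (1).

Once $\mathit{ok}$ is 0, it stays 0. In (2), every translated decrement therefore meets a positive value and lowers it by at least 1. Induction on the actions shows that the exact system is never blocked and holds values at least as large.

For (3), translated decrements, copies and resets do not raise the maximum, and a rule has at most two inc actions. ∎

The program $P_M$ is the following. It has depth 2.

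```
f := inp; lim := 0;
loop inp {
  u := 0; v := 0;
  loop f { w := u; u := v; v := w+1 };
  f := u; w := lim;
  loop f { lim := w+1 }
};
reset ok and all variables of the rule system except lim;
bud := lim; q0 := q0+1; ok := ok+1;
loop inp { Step };
u := 0; loop ok { u := s };
out := 0; out := out+1;
loop u { v := out; loop v { out := out+1 } }
```

**Proposition 8.3.** *If $\mathrm{ticks}(M)=k<\infty$, then $g_{P_M}(n)\le3n^{k+1}$ for all $n\ge1$. If $\mathrm{ticks}(M)\ge k$, then for all large $n$, some run from $\mathbf n$ ends with $\mathit{out}\ge(n/2)^k$.*

*Proof.* After $i$ iterations of the first outer loop, $f\le n/2^i$. An iteration increases $\mathit{lim}$ by at most 1, and only if the new value of $f$ is positive. The loop thus ends with $\mathit{lim}=L\le\lfloor\log_2n\rfloor$, with equality when all loops run fully. No value so far exceeds $n$.

The second outer loop starts from $I_L$. By Lemma 8.2(3), its values are at most $3n$. The last loop can compute $2^u$, and nothing larger.

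Suppose that $\mathrm{ticks}(M)=k$. If the second outer loop ends with $\mathit{ok}=0$, then $u=0$. Otherwise Lemmas 8.2(2) and 8.1(1) give $u\le(k+1)L+1$. In both cases $\mathit{out}\le2n^{k+1}$.

Suppose that $\mathrm{ticks}(M)\ge k$, and take $L=\lfloor\log_2n\rfloor$. For large $n$, the $O(L^2)$ rules of Lemma 8.1(2) fit into $n$ iterations. By Lemma 8.2(1), the program can end with $\mathit{out}=2^{kL}\ge(n/2)^k$. ∎

Let $T_c(n)$ be the length of the longest run of $c$ from $\mathbf n$. For a program of depth $d$ without the expressions $y+z$ and $y\times z$, we have

$$g_c(n)\le n+T_c(n),\qquad T_c(n)=O\big((g_c(n)+1)^d\big).\tag{4}$$

**Theorem 8.4.** *Feasibility, polynomial boundedness of a given output, and polynomial running time are each $\Sigma^0_2$-complete. Hardness holds at depth 2, with only copies, resets and increments.*

*Proof.* Each property has the form $\exists d\,\forall n\ h(n)\le(n+2)^d$, where $h$ is computable uniformly from the program. By Proposition 8.3 and (4), $P_M$ has each property exactly when $\mathrm{ticks}(M)$ is finite. ∎

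### 8.3. Increments alone

Without resets, the values in a run from $\mathbf n$ never fall below $n$, so the preceding simulation is unavailable. We use the emptiness problem for probabilistic automata instead.

**Theorem 8.5 ([Paz71]; see also [BT00]).** *The following problem is undecidable. The input consists of column-stochastic rational $d\times d$ matrices $A_1,\dots,A_r$, a rational probability vector $\pi$, a vector $\eta\in\{0,1\}^d$, and a rational $\lambda\in(0,1)$. The question is whether some product $B$ of these matrices, possibly empty, satisfies $\eta^{\mathsf T}B\pi>\lambda$.*

**Theorem 8.6.** *Feasibility is undecidable for programs of depth 2 with only copies and increments. This holds even under the promise that the growth is either $O(n^2)$ or at least $2^{\Omega(n)}$.*

*Proof.* As in [BT00], add the matrix $A_0=\lambda^{-1}\pi\eta^{\mathsf T}$. Choose a common denominator $q\ge2$ for the entries of $A_0,\dots,A_r$. Let `Rot` be the command

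$$w:=w_1;\quad w_1:=w_2;\quad\dots;\quad w_{q-1}:=w_q;\quad w_q:=w+1.$$

If every $w_l$ starts at $n$, induction shows that after $k$ executions of `Rot`,

$$w_l=n+\lfloor(k+l-1)/q\rfloor.$$

In particular, $w_q=n+\lceil k/q\rceil$.

For $0\le a\le r$ and $1\le i\le d$, define the command $\mathtt{Row}_{a,i}$ in three parts. It first copies $\mathit{inp}$ into every $w_l$. Next, for each $j$, it contains $q(A_a)_{ij}$ consecutive copies of $\mathtt{loop}\ x_j\ \{\mathtt{Rot}\}$. It ends with $y_i:=w_q$. The whole program is

```
loop inp {
  choose a in {0,...,r}: { Row(a,1); ...; Row(a,d) };
  x1 := y1; ...; xd := yd
}
```

Consider runs from $\mathbf n$. An iteration with choice $a$ changes the vector $x$ into a vector $x'$ satisfying

$$x'\le A_ax+(n+1)\mathbf 1.\tag{5}$$

If its inner loops run fully, then also $x'\ge A_ax$. The auxiliary values computed in this iteration do not exceed the largest entry of $x'$.

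Suppose that $\eta^{\mathsf T}B\pi>\lambda$ for a product $B$ of length $h$. Then $A_0B\pi=\gamma\pi$ with $\gamma>1$. For $n\ge1$, we have $x\ge\pi$ initially. Repeating the corresponding choices gives $x\ge\gamma^{\lfloor n/(h+1)\rfloor}\pi$, which is exponential.

Suppose that there is no such $B$. A product containing $A_0$ has the form

$$B_0A_0B_1\cdots A_0B_j=\lambda^{-1}\Big(\prod_{0<i<j}\lambda^{-1}\eta^{\mathsf T}B_i\pi\Big)(B_0\pi)(\eta^{\mathsf T}B_j),$$

where each $B_i$ is a product of $A_1,\dots,A_r$. Its entries are at most $1/\lambda$. The same bound holds for products without $A_0$, which are stochastic. Unfolding (5) over at most $n$ iterations bounds every value by $d(n+1)^2/\lambda$. ∎

The same reduction applies to any output $x_i$ with $\pi_i>0$ and, by (4), to the running time. Theorems 8.4 and 8.6 prove Theorem 1.1.

## 9. Other properties

### 9.1. Degrees of polynomial bounds

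Without constants, tight bounds for feasible programs are computable [BH20]. With constants, a promise of feasibility does not even allow a crude bound to be computed.

**Corollary 9.1.** *No partial computable function assigns to every feasible program $c$ an integer $d$ with $g_c(n)=O(n^d)$.*

*Proof.* Given a Turing machine, let $M$ simulate it. If the Turing machine halts after $h$ steps, $M$ ticks $h$ times and then idles. In all cases $P_M$ is feasible. By Proposition 8.3, a valid degree $d$ is at least the halting time, if there is one. Such a function would therefore decide the halting problem. ∎

### 9.2. Difference constraint programs

A *difference constraint program* [SZV15] is a finite control graph with variables ranging over $\mathbb N$. Its edges carry constraints $x'\le y+a$, where $a\in\mathbb Z$ and $y$ is a variable, a symbolic input or a natural number. It is *deterministic* if each edge has at most one constraint for each $x'$.

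**Corollary 9.2.** *Polynomial boundedness of the length of runs is $\Sigma^0_2$-hard for terminating deterministic difference constraint programs. Hence no sound procedure returns a polynomial bound whenever one exists, even if it may diverge on other programs.*

*Proof.* We translate $P_M$. An initial edge imposes $x'\le n$ on every variable, where $n$ is a symbolic input. An assignment $x:=e$ becomes the constraint $x'\le e$, and a choice becomes a branching. A loop with guard $z$ receives a fresh counter $k$. Its entry edge carries $k'\le z$, each iteration starts with $k'\le k-1$, and the loop can be left at its head. Every variable not otherwise constrained on an edge receives $x'\le x$.

The result is deterministic. It reproduces every run of $P_M$, and each of its runs is dominated by a prefix of a run of $P_M$. Its longest run thus has length between $T_{P_M}(n)$ and $O((g_{P_M}(n)+1)^2)$. By (4), this length is polynomially bounded exactly when $P_M$ is feasible. A procedure as in the statement would make a $\Sigma^0_2$-hard set recursively enumerable. ∎

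### 9.3. Type inference

**Proposition 9.3.** *Safety is decidable in polynomial time.*

*Proof.* The typing rules generate polynomially many constraints of the forms $\Gamma(x)\le\Gamma(y)$ and $\Gamma(x)<\Gamma(y)$. They are satisfiable exactly when no cycle of constraints contains a strict one. In that case, a topological numbering of the strongly connected components gives $\Gamma$. ∎

## 10. Conclusion and future work

Exact growth-rate analysis of the core language does not extend to explicit constants, although the language remains monotone. It does extend when tiers prevent arithmetic from feeding the guard of an enclosing loop.

Three questions remain. Our procedure for safe programs has no elementary time bound, and we do not know the complexity of that problem. The procedure decides feasibility, but not polynomial boundedness of a single output of an infeasible safe program. Finally, we have not located the problem with increments alone exactly in the arithmetical hierarchy.
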